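\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,bm,booktabs,cite}

\begin{document}

\title{A traveling-wave trap for 2D ion crystals of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a radio frequency (rf) trap for two-dimensional (2D) ion crystals in which the micromotion does not grow with the number of ions. Two transparent plates carry strip electrodes driven in six phases, so that the crystal can be imaged face-on and has no micromotion along the imaging axis. For every ion number $N$, we prove that the full time-dependent equations of motion, including image charges, have a planar periodic solution with no unstable Floquet mode. The voltages, the frequencies, and the bounds on ion spacing and micromotion are independent of $N$. In contrast, we show that the micromotion energy per ion of a round crystal in a quadrupole trap grows at least linearly with $N$ at fixed spacing. For $^{171}$Yb$^+$ and a 52~V drive, our bounds give separations above $3.1~\mu$m and micromotion below 370~nm at any crystal size. The results are analytical and assume ideal electrodes.
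\end{abstract}
\maketitle

\section{Introduction}
Trapped ions provide long-lived and individually measurable spins for quantum simulation \cite{monroe}. Many models of interest, such as frustrated magnets, call for lattices that are large in two directions \cite{richerme}. Penning traps hold such lattices in rapid rotation \cite{britton}, while microtrap arrays require an electrode structure for every site \cite{sterling}. Radio frequency (rf) traps with global potentials offer stationary, self-assembled crystals, at the price of driven micromotion.

This micromotion can be kept within the crystal plane \cite{donofrio}. Xie \emph{et al.} combined that property with face-on imaging in an open-endcap blade trap. They confined up to 29 ions, and calculated a micromotion amplitude below 650~nm for 17 ions \cite{xie}. Later traps have held planar crystals of about 100 ions \cite{kiesenhofer}, 154 ions \cite{schroer}, and 512 ions arranged in 11 rows \cite{guo}. All of these use a quadrupole field, whose micromotion increases with distance from the rf null. The authors of \cite{schroer} estimate that it would become comparable to the ion spacing in their geometry near 1000 ions. Higher multipoles have been proposed to reduce it \cite{clark}, but their fields also grow away from the trap center.

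Spatially periodic electrodes have a separate history. Multiphase ``electric curtains'' repel and transport charged aerosols \cite{masuda}, and arrays of alternating phase form the walls of traps for ion clouds \cite{gerlich}. The device closest to ours is the planar multipole trap of Debatin \emph{et al.} \cite{debatin}, which stores ions in a nearly field-free volume between two striped glass plates. To our knowledge, such structures have not been shown to support an extended single-layer crystal.

In this work, we show that a traveling rf wave between two plates confines any number of ions in one plane, with fixed voltages and bounded micromotion. Section 2 derives the limitation of quadrupole traps, presents the design, and states the main result. Section 3 describes the trap potentials and Section 4 solves for the micromotion. We prove confinement and stability in Section 5, where we also give operating parameters, and conclude in Section 6. No experiment or simulation is reported.

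\section{Traveling-Wave Trap Design}
\subsection{Quadrupole Traps}
Consider ions of mass $m$ and charge $Q$ in the plane $z=0$, and write $e^2=Q^2/4\pi\epsilon_0$. In this subsection and the next we use the pseudopotential approximation; the main result does not rely on it. For any periodic waveform, the pseudopotential equals the mean kinetic energy of micromotion and has the form
\begin{equation}
\label{eq:psi}
\psi(\vec r)=\frac12\sum_\alpha|\nabla\phi_\alpha|^2 ,
\end{equation}
with one harmonic function $\phi_\alpha$ for each quadrature of each drive harmonic.

In a quadrupole trap $\nabla\phi_\alpha=M_\alpha\vec r+\vec c_\alpha$, where $M_\alpha$ is symmetric and traceless. Since the dc potential obeys Laplace's equation, the secular frequencies satisfy $\sum_\alpha\mathrm{tr}\,M_\alpha^2=m(\omega_x^2+\omega_y^2+\omega_z^2)$. Tracelessness gives $|M_\alpha\hat z|^2\le\frac23\mathrm{tr}\,M_\alpha^2$, so at least one third of this sum comes from the in-plane directions. Let $s_1\le s_2$ be the principal rms widths of the crystal. The micromotion energy per ion then obeys
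\begin{equation}
\label{eq:quad1}
E_{mm}\ge \frac16 m\omega_z^2s_1^2 .
\end{equation}

Now let $a$ be the smallest ion separation. Stability against opposite $z$ displacements of the closest pair requires $m\omega_z^2\ge2e^2/a^3$. Disks of diameter $a$ around the ions do not overlap, and their union has at least the second moment of a single disk of equal area. This gives $s_1^2+s_2^2\ge(N-1)a^2/8$, and therefore
\begin{equation}
\label{eq:quad2}
E_{mm}\ge\frac{N-1}{24\,(1+s_2^2/s_1^2)}\,\frac{e^2}{a}.
\end{equation}
At fixed spacing and aspect ratio, no choice of quadrupole geometry, crystal orientation, or waveform avoids linear growth with $N$.

\subsection{Design Considerations}
To escape Eq.~\ref{eq:quad2}, the field must confine along $z$ while its strength stays constant across the plane. The standing wave $\cosh kz\cos kx\cos\Omega t$ of an alternating array does not do so: it gives $\psi\propto\sinh^2kz+\sin^2kx$, which divides the plane into channels. Adding a second standing wave in quadrature removes the channels:
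\begin{equation}
\label{eq:wave}
\Phi=\frac{m\omega\Omega}{Qk^2}\cosh kz\,\cos(kx-\Omega t),\qquad
\psi=\frac{m\omega^2}{4k^2}\cosh2kz .
\end{equation}
The entire plane $z=0$ is now a minimum of $\psi$, with transverse frequency $\omega$. Every ion in it oscillates along $x$ with the same amplitude $A=\omega/k\Omega$.

The cost is a field that grows exponentially toward the electrodes. This cost is the least possible among traps that are periodic in the plane. To see this, let $\bar\psi(z)$ be the average of $\psi$ over a unit cell. The dc curvature averages to zero, so the mean transverse stiffness is $m\omega^2=\bar\psi''(0)$. Expanding Eq.~\ref{eq:psi} in the modes $e^{i\bm p\cdot\bm\rho\pm pz}$, with $\bm\rho=(x,y)$, gives $\frac12[\bar\psi(z)+\bar\psi(-z)]=\sum_{\bm p}c_{\bm p}\cosh2pz$ with $c_{\bm p}\ge0$. Since $\cosh 2pz$ is convex in $p^2$, Jensen's inequality yields
\begin{equation}
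\label{eq:opt}
\frac{\bar\psi(z)+\bar\psi(-z)}{2}\ge\bar\psi(0)\cosh\left(z\sqrt{m\omega^2/\bar\psi(0)}\right).
\end{equation}
The wave in Eq.~\ref{eq:wave} attains equality at every height.

\subsection{Electrodes and Voltages}
The trap consists of two identical plates at $z=\pm h$, divided into strips of width $\pi/3k$ running along $y$. On both plates, the strip centered at $x=s\pi/3k$, for integer $s$, carries the voltage $V_0\cos(\pi s/3-\Omega t)$. Lateral confinement comes from a dc bias $-U_0$, applied on both plates inside a square $D$ of side $L$. A transparent conductor such as indium tin oxide \cite{eltony} would allow imaging along $z$.

We model the plates as infinite, gapless conductors \cite{wesenberg}, the fields as quasistatic, and the ions as undamped classical charges. We keep all spatial harmonics of the strips, all image charges, and the full time dependence. Given $\omega$, define the length $b=(16e^2/m\omega^2)^{1/3}$ and choose
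\begin{equation}
\label{eq:design}
\begin{gathered}
k=\frac1{4b},\qquad h\ge4\pi b,\qquad \varepsilon\equiv\frac{\omega}{\Omega}\le\frac1{50},\\
V_0=\frac{\pi m\omega\Omega}{3Qk^2}\cosh kh,\qquad U_0=0.99\,\frac{e^2h}{Qb^2},\qquad L=b\sqrt{7N}+3h .
\end{gathered}
\end{equation}
Only $L$ depends on the ion number.

\medskip\noindent\textbf{Theorem.} \emph{For every $N\ge1$, the equations of motion of $N$ ions in the trap of Eq.~\ref{eq:design} have a solution of period $2\pi/\Omega$ with the following properties.}
\begin{enumerate}
\item \emph{All ions remain in the plane $z=0$. Their mean positions lie in a square of side $b\sqrt{7N}+6h$, and any two ions are more than $0.72\,b$ apart at all times.}
\item \emph{Each ion stays within $1.04A=4.16\,\varepsilon b$ of its mean position, and its mean kinetic energy is below $0.27\,m\omega^2/k^2$.}
\item \emph{All $6N$ Floquet multipliers lie on the unit circle, and all solutions of the linearized transverse equations are bounded.}
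\end{enumerate}

These crystals are extended in both directions. By (i), a band of width $t$ contains $O((1+t/b)\sqrt N)$ ions, so at fixed $h$ both $s_1$ and $s_2$ are of order $b\sqrt N$. The proof occupies Sections 3, 4, 5.1 and 5.2.

\section{Trap Potentials}
We measure length in units of $b$, mass in units of $m$, and time by $\tau=\Omega t$. Then $k=1/4$, $A=4\varepsilon$ and $h\ge4\pi$. Static energies are written in units of $e^2/b$, so they enter the equations of motion with the factor $g=\varepsilon^2/16$. Dots denote $\tau$ derivatives, and $\langle\cdot\rangle$ is the average over one period.

\subsection{rf Potential}
The Fourier series of the strip voltages gives the potential energy
\begin{equation}
\label{eq:rf}
V_{rf}=\frac Ak\sum_{n\equiv1\ (\mathrm{mod}\ 6)}\frac{\gamma_n}{n}\cosh nkz\,\cos(nkx-\tau),\qquad
\gamma_n=(-1)^{(n-1)/6}\frac{\cosh kh}{\cosh nkh}.
\end{equation}
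The term $n=1$ is Eq.~\ref{eq:wave}, and we call the rest the ripple. Since $kh\ge\pi$, we have $|\gamma_n|\le1.002\,e^{-(|n|-1)\pi}$, so that
\begin{equation}
\label{eq:ripple}
\sum_{n\ne1}|\gamma_n|\le4\times10^{-6},\qquad\sum_{n\ne1}|n\gamma_n|\le2\times10^{-5},\qquad\sum_{n\ne1}n^2|\gamma_n|\le10^{-4}.
\end{equation}

\subsection{Image Charges}
Two ions at lateral distance $r$ and heights $z,z'$ interact through the Green function of the slab. Its image and mode expansions are \cite{jackson}
\begin{equation}
\label{eq:green}
\begin{split}
\mathcal G(r,z,z')&=\sum_{n\in\mathbb Z}\frac{(-1)^n}{\sqrt{r^2+(z-(-1)^nz'-2nh)^2}}\\
&=\frac2h\sum_{l\ge1}K_0(p_lr)\sin p_l(z+h)\sin p_l(z'+h),\qquad p_l=\frac{l\pi}{2h}.
\end{split}
\end{equation}
Let $G(r)=\mathcal G(r,0,0)$. The mode expansion shows that $G>0$, $G'<0$ and $G''>0$. With $\tilde r_n=(r^2+4n^2h^2)^{1/2}$, the image expansion gives
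\[
\frac{G'}{r}=-\frac1{r^3}+\Sigma_3,\qquad G''=\frac2{r^3}+\Sigma_3-3r^2\Sigma_5,\qquad
\Sigma_q=2\sum_{n\ge1}\frac{(-1)^{n-1}}{\tilde r_n^{\,q}}.
\]
Each alternating sum lies between zero and its first term. The in-plane Hessian therefore satisfies
\begin{equation}
\label{eq:hessG}
\|\mathrm{Hess}\,G\|\le2(r^{-3}+\tilde r_1^{-3}).
\end{equation}

Transverse motion involves $B(r)=-\partial_z^2\mathcal G$ and $C(r)=\partial_z\partial_{z'}\mathcal G$, evaluated at $z=z'=0$. These are the sums of $(2/h)p_l^2K_0(p_lr)$ over odd and even $l$, respectively, and they obey
\begin{equation}
\label{eq:BC}
0<C\le B\le G''.
\end{equation}
The last inequality follows from $B=G''+G'/r$. For the middle one, the representation $K_0(pr)=\frac12\int_0^\infty e^{-p^2t-r^2/4t}\,dt/t$ gives
\[
B-C=\frac1{2h}\int_0^\infty e^{-r^2/4t}\,\Theta'(t)\,\frac{dt}t,\qquad
\Theta(t)=\sum_{l\in\mathbb Z}(-1)^le^{-p_l^2t}=\prod_{l\ge1}\tanh\frac{lp_1^2t}{2}.
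\]
The product form, which is Gauss's identity, shows that $\Theta'>0$.

We also need the curvature of $B$. Fourth directional derivatives of $1/|\vec r|$ are bounded by $24/|\vec r|^5$, so the image expansion gives
\begin{equation}
\label{eq:hessB}
\|\mathrm{Hess}\,B\|\le\frac{12}{r^5}+48\sum_{n\ge1}\frac1{r^3(2nh)^2}\le\frac{12}{r^5}+\frac1{8r^3}.
\end{equation}
Finally, the energy of an ion with its own images is independent of $\bm\rho$ and even in $z$. Its curvature at $z=0$ is $-7\zeta(3)/8h^3>-0.001$.

\subsection{dc Potential}
The dc potential energy $W$ is harmonic between the plates and lies in $[-U,0]$, where $U=0.99h$. For a function $f$ harmonic in a ball of radius $R$, the second derivative at the center along a direction $\hat n$ is
\begin{equation}
\label{eq:sphere}
\partial_{\hat n}^2f=\frac{10}{R^2}\,\overline{fP_2(\cos\vartheta)} .
\end{equation}
Here the bar is the average over the sphere, $P_2$ is the Legendre polynomial, and $\vartheta$ is measured from $\hat n$. We apply this to $W+U/2$ with $R\to h$ and use $\overline{P_2^2}=1/5$. On the midplane,
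\begin{equation}
\label{eq:hessW}
|\partial_{\hat n}^2W|\le\sqrt5\,U/h^2<0.178 .
\end{equation}

The in-plane Fourier transforms at $z=0$ are $\hat G=2\pi\tanh(ph)/p$ and $\hat W=-U\hat 1_D/\cosh ph$, where $1_D$ is the indicator function of $D$. Hence
\begin{equation}
\label{eq:sigma}
W=-G*\sigma,\qquad\hat\sigma=n_0\frac{ph}{\sinh ph}\hat1_D,\qquad n_0=\frac{U}{2\pi h}=\frac{0.99}{2\pi}.
\end{equation}
The function $ph/\sinh ph=\prod_{n\ge1}[1+(ph/n\pi)^2]^{-1}$ is the transform of a probability density, because each factor is. The bias thus acts exactly as a neutralizing background, with $0\le\sigma\le n_0<0.158$ and total charge $n_0L^2$.

Two further estimates describe the edge of the well. First, $-\int\sigma W$ equals $n_0U$ times the mean overlap area of $D$ with a randomly shifted copy. The shift has transform $2ph/\sinh2ph$, and hence variance $4h^2/3$ per coordinate. This gives
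\begin{equation}
\label{eq:overlap}
-\int\sigma W\,d^2\rho\ge n_0U(L^2-2.31Lh).
\end{equation}
Second, let $D'$ be the square of side $L+3h$ concentric with $D$. The kernel with transform $1/\cosh ph$ has the one-dimensional marginal $(2h)^{-1}\mathrm{sech}(\pi x/2h)$. Integrating its tail gives
\begin{equation}
\label{eq:edge}
W\ge-\frac2\pi e^{-3\pi/4}\,U>-0.061\,U\quad\text{on and outside the boundary of }D'.
\end{equation}

\section{Ion Trajectory Analysis}
By mirror symmetry, a solution of the planar equations of motion also solves the three-dimensional ones. We first find the micromotion at fixed mean positions, and then obtain an exact effective energy for those positions. This is a saddle-point reduction in the sense of \cite{amann}; the task is to make every estimate independent of $N$.

\subsection{Micromotion}
Write the trajectories as $\bm X_j+\bm u_j(\tau)$ with $\langle\bm u_j\rangle=0$, and let $r_{ij}=|\bm X_i-\bm X_j|$. We call $X=(\bm X_1,\dots,\bm X_N)$ admissible if all $\bm X_j\in D'$ and all $r_{ij}\ge d\equiv3/4$. By comparing areas, at most $(2r/d+1)^2-1$ other ions lie within distance $r$ of ion $i$. For any $f$ decreasing to zero, integration by parts gives
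\[
\sum_{j\ne i}f(r_{ij})\le8f(d)+\int_d^\infty\left(\frac{8r}{d^2}+\frac4d\right)f(r)\,dr .
\]
With $\ell_{ij}=\min(r_{ij},8)$, the cases we need are
\begin{equation}
\label{eq:sums}
\sum_{j\ne i}\frac1{r_{ij}^3}<43,\qquad\sum_{j\ne i}\frac{\ell_{ij}^2}{r_{ij}^3}<243,\qquad\sum_{j\ne i}\frac1{(r_{ij}^2+4h^2)^{3/2}}<0.6 .
\end{equation}

Let $\theta_j=k\hat x\cdot\bm X_j-\tau$. We call a periodic, zero-mean micromotion $u$ admissible if
\begin{equation}
\label{eq:adm}
\bm u_j=-A\sin\theta_j\,\hat x+\bm v_j,\qquad|\bm v_j(\tau)|\le A/25 .
\end{equation}
Then $|\bm u_j|\le1.04A$, and the relative displacement $\bm\Delta_{ij}=\bm u_i-\bm u_j$ satisfies
\begin{equation}
\label{eq:delta}
\begin{gathered}
|\bm\Delta_{ij}|\le\varepsilon(\ell_{ij}+0.32)\le0.029\,r_{ij},\\
\langle|\bm\Delta_{ij}|^2\rangle\le\varepsilon^2(\ell_{ij}/\sqrt2+0.32)^2\le\varepsilon^2(0.6\,\ell_{ij}^2+0.62).
\end{gathered}
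\end{equation}
Such displacements increase inverse cubes of distances by a factor below 1.1, and inverse fifth powers by a factor below 1.16.

Let $V$ be the total potential energy and $K^\parallel$ its in-plane Hessian. Equations \ref{eq:hessG} and \ref{eq:sums} give $\sum_{j\ne i}\|\mathrm{Hess}\,G\|<96$ at the displaced positions. The norms of the $2\times2$ blocks in any row of $K^\parallel$ therefore sum to at most
\begin{equation}
\label{eq:norm}
(1+2\times10^{-5})\,\varepsilon+g\,(0.18+2\times96)<1.25\,\varepsilon\le1/40 .
\end{equation}
By Eq.~\ref{eq:BC}, the same row bound holds for the transverse Hessian $K^z$. Since both matrices are symmetric, it also bounds their operator norms.

The oscillating part of Newton's equations reads $\ddot{\bm v}_j=\bm f_j-\langle\bm f_j\rangle$, where
\[
\bm f_j=\nabla_jV(X,\tau)-\nabla_jV(X+u,\tau)+\text{(ripple force at $\bm X_j$)}.
\]
Equations \ref{eq:ripple} and \ref{eq:norm} give $|\bm f_j|\le0.0261A$. On zero-mean periodic functions, double integration has supremum norm at most $(\sum_{n\ne0}n^{-4})^{1/2}<1.5$. The resulting map on $v$ sends the set in Eq.~\ref{eq:adm} into $|\bm v_j|\le0.0392A$, and it contracts distances by a factor $1.5/40$. It has a unique fixed point $u_X$, which lies strictly inside that set and depends smoothly on $X$.

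Wirtinger's inequality gives $\langle|\dot{\bm v}_j|^2\rangle^{1/2}\le0.0261A$. The mean kinetic energy of each ion is thus at most $\frac12(2^{-1/2}+0.0261)^2A^2<0.27A^2$. Hence $u_X$ obeys the bounds in (ii) for every admissible $X$.

\subsection{Effective Energy}
Define
\begin{equation}
S(X,u)=\Big\langle V(X+u,\tau)-\frac12\sum_j|\dot{\bm u}_j|^2\Big\rangle,\qquad\mathcal E(X)=S(X,u_X).
\end{equation}
By Eq.~\ref{eq:norm} and Wirtinger's inequality, $S$ is strictly concave on the convex set of admissible $u$. Its critical point $u_X$ is therefore its maximum there. Moreover $\nabla\mathcal E=\langle\nabla V(X+u_X,\tau)\rangle$, so every critical point of $\mathcal E$ gives an exact periodic solution.

For a periodic symmetric matrix $K(\tau)$ and a constant vector $\xi$, let
\begin{equation}
\label{eq:form}
F_K(\xi)=\max_{\langle v\rangle=0}\big\langle(\xi+v)\cdot K(\xi+v)-|\dot v|^2\big\rangle .
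\end{equation}
Differentiating the maximum of $S$ twice shows that the Hessian of $\mathcal E$ is the quadratic form $F_{K^\parallel}$, evaluated along $X+u_X$.

Next we hold all mean positions fixed except $\bm X_i$. The static potential seen by ion $i$ is
\begin{equation}
\label{eq:w}
w(\bm\rho,z)=W(\bm\rho,z)+\sum_{j\ne i}\mathcal G(|\bm\rho-\bm X_j|,z,0),
\end{equation}
and we write $w(\bm\rho)$ for its value at $z=0$. We claim that
\begin{equation}
\label{eq:insert}
|\mathcal E(X)/g-w(\bm X_i)-c|\le0.09,
\end{equation}
where $c$ does not depend on $\bm X_i$.

To show this, separate $S$ into three parts. The first contains all terms that do not involve ion $i$. The second contains the kinetic term of ion $i$ and its energy in the $n=1$ wave. Its maximum over $\bm u_i$ is independent of $\bm X_i$, because a translation of a traveling wave is a shift in time.

The third part is the averaged static and ripple energy of ion $i$. We expand it about the mean positions. The linear static terms average to zero, as does the ripple at fixed position. By Eqs.~\ref{eq:ripple}, \ref{eq:hessG}, \ref{eq:hessW}, \ref{eq:sums} and \ref{eq:delta}, this part differs from $gw(\bm X_i)$ by at most $g$ times the sum of
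\begin{align*}
1.1\,\varepsilon^2(0.6\times243+0.62\times43+39.1\times0.6)&<0.0863&&\text{(other ions)},\\
\tfrac12(0.178)(1.04A)^2&<0.0007&&\text{(dc potential)},\\
4\times10^{-6}\times1.04A^2/g&<0.0011&&\text{(ripple)}.
\end{align*}
These bounds hold for every admissible $u$, and the first two parts can be maximized independently. This proves Eq.~\ref{eq:insert}.

\section{Demonstration of Confinement}
The admissible configurations form a compact set. It is nonempty, since $D'$ contains $N$ points of a unit square grid. From here on, $X$ denotes a minimizer of $\mathcal E$ on this set.

\subsection{Ion spacing}
We show that $X$ touches none of the constraints. The argument adapts a maximum principle due to Lieb, as used for Riesz energies in \cite{petrache}. A closely related exclusion radius was found for charges on a sphere in \cite{dragnev}.

Fix $i$ and let $\mu=\inf_{\bm\rho}w(\bm\rho)$. We average $w$ against $\sigma$, using $G*\sigma\le U$ and Eq.~\ref{eq:overlap}. Since $N/n_0L^2\le0.907(1-3h/L)^2\le0.907(1-3h/L)$, we obtain
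\begin{equation}
\label{eq:mu}
\mu\le-U\left(1-\frac{2.31h}L-\frac N{n_0L^2}\right)\le-0.093\,U .
\end{equation}

Let $\Lambda$ be the inverse of convolution with $G$. Its symbol is
\[
\frac{p\coth ph}{2\pi}=\frac1{2\pi h}\Big(1+2\sum_{n\ge1}\frac{p^2}{p^2+(n\pi/h)^2}\Big).
\]
Transforming term by term gives
\begin{equation}
\label{eq:Lambda}
\Lambda f(\bm\rho)=\frac{f(\bm\rho)}{2\pi h}+\frac1{4\pi^2}\,\mathrm{p.v.}\!\int[f(\bm\rho)-f(\bm\rho+\bm s)]\,C(|\bm s|)\,d^2s .
\end{equation}
Because $C>0$, we have $\Lambda f<0$ at a negative global minimum of $f$.

We use two classical formulas for the free-space operator $\Lambda_\infty$, whose symbol is $p/2\pi$. For functions extended by zero outside the unit disk, one has $\Lambda_\infty[2\arccos(r)/\pi r]=\delta$ \cite{bgr} and $\Lambda_\infty\sqrt{1-r^2}=1/4$ \cite{getoor} inside the disk. Define
\begin{equation}
\chi(r)=\frac2\pi\left(\frac{\arccos r}r-\sqrt{1-r^2}\right)\quad(r<1),\qquad\chi(r)=0\quad(r\ge1).
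\end{equation}
Then $\chi\ge0$, $\int\chi\,d^2\rho=8/3$, and $\chi(3/4)>0.192$.

The function $G-\chi$ is bounded and has a H\"older continuous gradient, so $\nu=\Lambda(G-\chi)=\delta-\Lambda\chi$ is continuous. Outside the unit disk, $\nu\ge0$ by Eq.~\ref{eq:Lambda}. To treat the inside, note that the kernel of $\Lambda-\Lambda_\infty$ is bounded by $(2\pi)^{-2}$ times the integral of its symbol, which is $\zeta(3)/8\pi^2h^3$. Thus
\begin{equation}
\label{eq:nu}
\nu\ge\frac1{2\pi}-\frac{\zeta(3)}{3\pi^2h^3}>0.159>n_0\qquad(r\le1).
\end{equation}

Now consider $\tilde w(\bm\rho)=w(\bm\rho)-\sum_{j\ne i}\chi(|\bm\rho-\bm X_j|)$. This function is continuous, vanishes at infinity, and takes negative values. It therefore has a negative global minimum at some point $\bm\rho_*$, where
\[
0>\Lambda\tilde w(\bm\rho_*)=\sum_{j\ne i}\nu(|\bm\rho_*-\bm X_j|)-\sigma(\bm\rho_*).
\]
By Eq.~\ref{eq:nu}, $\bm\rho_*$ is more than unit distance from every $\bm X_j$ with $j\ne i$. Hence $w(\bm\rho_*)=\tilde w(\bm\rho_*)$, and since $w\ge\tilde w$ everywhere, $\min\tilde w=\mu$. Because $w\ge W$, Eqs.~\ref{eq:edge} and \ref{eq:mu} place $\bm\rho_*$ inside $D'$.

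Moving ion $i$ to $\bm\rho_*$ is thus admissible, and it cannot lower $\mathcal E$. Applying Eq.~\ref{eq:insert} at both positions gives
\begin{equation}
\label{eq:key}
\mu+\sum_{j\ne i}\chi(r_{ij})\le w(\bm X_i)\le\mu+0.18 .
\end{equation}
Since $\chi(3/4)>0.18$, no $r_{ij}$ equals $3/4$. Since $U>12$, we also have $w(\bm X_i)<-0.061U$, so $\bm X_i$ is not on the boundary of $D'$.

This holds for every $i$, so $X$ is an interior minimum. Consequently $X+u_X$ solves the equations of motion, and $F_{K^\parallel}\ge0$. By Eq.~\ref{eq:delta}, the instantaneous separations exceed $0.971\times3/4>0.72$. This proves (i) and (ii).

\subsection{Stability of the planar crystal}
It remains to exclude buckling. The packing bound in Eq.~\ref{eq:sums} is too weak for this purpose, but Eq.~\ref{eq:key} gives a much better one.

The function $w(\bm\rho,z)$ is harmonic in each half of the slab and vanishes at infinity. It is at least $\mu$ on the midplane and at least $-U$ on the plates. Since $\mu<0$ and $U<h$, the minimum principle gives $w\ge\mu-|z|$. Also, $w$ is harmonic in the ball of radius $d$ about $\bm X_i$. Equation \ref{eq:sphere}, the mean value property and $\overline{|\cos\vartheta|^3}=1/4$ then give
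\begin{equation}
-\partial_z^2w(\bm X_i)=\frac5{d^2}\left[w(\bm X_i)-3\,\overline{w\cos^2\vartheta}\right]\le\frac5{d^2}\left[0.18+\frac{3d}4\right]=6.6 .
\end{equation}
By Eq.~\ref{eq:hessW}, it follows that $\sum_{j\ne i}B(r_{ij})\le6.78$. According to Eqs.~\ref{eq:hessB}, \ref{eq:sums} and \ref{eq:delta}, averaging over the micromotion changes this sum by at most $\frac12(1.16)(43)\,\varepsilon^2(12\times1.29+36/8)<0.2$. Writing $B_{ij}(\tau)$ for the instantaneous couplings, we have
\begin{equation}
\label{eq:Bsum}
\sum_{j\ne i}\langle B_{ij}\rangle<7 .
\end{equation}

The off-diagonal entries of $K^z$ are $gC_{ij}$, with $0<C_{ij}\le B_{ij}$. The dc and self-image curvatures together exceed $-0.18$. For any real vector $Z$, therefore,
\begin{equation}
\label{eq:Kz}
Z\cdot K^zZ\ge\sum_i\Big[\kappa_i(\tau)-g\Big(0.18+2\sum_{j\ne i}B_{ij}(\tau)\Big)\Big]Z_i^2 ,
\end{equation}
where $\kappa_i=\partial_z^2V_{rf}$ along the trajectory of ion $i$. We insert the trial function $Z_i=\xi_i(1+\varepsilon\cos\theta_i)$ for $\xi+v$ in Eq.~\ref{eq:form}.

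By Eq.~\ref{eq:adm}, the $n=1$ part of $\kappa_i$ is
\[
\varepsilon\cos(\theta_i+k\hat x\cdot\bm u_i)=\varepsilon(\cos\theta_i+\varepsilon\sin^2\theta_i+R_i),\qquad
|R_i|\le\frac{\varepsilon}{25}+\frac{(1.04\varepsilon)^2}2<0.0509\,\varepsilon .
\]
The ripple part has zero mean at fixed position. By Eq.~\ref{eq:ripple}, it changes $\langle\kappa_i(1+\varepsilon\cos\theta_i)^2\rangle$ by less than $2\times10^{-4}\varepsilon^2$. Including the kinetic term,
\[
\big\langle\kappa_i(1+\varepsilon\cos\theta_i)^2-\varepsilon^2\sin^2\theta_i\big\rangle\ge\left(1+\tfrac12-0.052-\tfrac12\right)\varepsilon^2=0.948\,\varepsilon^2 .
\]
In the static terms of Eq.~\ref{eq:Kz} we use $Z_i^2\le1.02^2\xi_i^2$ and Eq.~\ref{eq:Bsum}. The result is
\begin{equation}
F_{K^z}(\xi)\ge\left(0.948-\frac{1.02^2\times14.18}{16}\right)\varepsilon^2|\xi|^2\ge0.02\,\varepsilon^2|\xi|^2 .
\end{equation}

By mirror symmetry, the linearized in-plane and transverse motions decouple. Both Hessians have norm at most $1/40$, the form $F_{K^\parallel}$ is nonnegative, and $F_{K^z}$ is positive definite. Appendix A shows that these facts imply (iii), which completes the proof of the theorem. It also shows that in-plane perturbations are bounded whenever the minimum of $\mathcal E$ is nondegenerate.

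\subsection{Operating parameters}
Table \ref{tab:par} evaluates Eq.~\ref{eq:design} and the theorem for $^{171}$Yb$^+$. The guaranteed separation is about three times the $1~\mu$m imaging spot size of \cite{xie}. The micromotion bound, which holds for every $N$, is below the 650~nm bound given there for 17 ions.

\begin{table}[h]
\caption{\label{tab:par}Parameters and guaranteed bounds for $^{171}$Yb$^+$, for which $b=4.35~\mu$m. Only the last row depends on $N$.}
\centering
\begin{tabular}{ll}
\toprule
Nominal transverse frequency $\omega/2\pi$ & 2 MHz\\
Drive frequency $\Omega/2\pi$ & 100 MHz\\
Strip width & $18.2~\mu$m\\
Ion--plate distance $h$ & $55~\mu$m\\
rf amplitude $V_0$ & 52.4 V\\
dc bias $U_0$ & 4.14 mV\\
\midrule
Ion separation & $>3.1~\mu$m\\
In-plane micromotion & $<370$ nm\\
Transverse micromotion & 0\\
Side of crystal for $N=10^4$ & $<1.5$ mm\\
\bottomrule
\end{tabular}
\end{table}

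Part of this reduction in amplitude comes from the higher drive frequency, so the micromotion energy provides a fairer comparison. An infinite triangular lattice buckles when $m\omega^2<13.36\,e^2/a^3$ \cite{dubin,podolsky}, which here means $a<4.1~\mu$m. Consider a uniform disk at that limiting density, for which $s_1\approx1.08\sqrt N~\mu$m, in any quadrupole trap with the same $\omega$. The lower bound in Eq.~\ref{eq:quad1} exceeds our upper bound beyond about 430 ions, and by a factor above 20 at $N=10^4$.

The theorem has several limitations. It establishes a stable arrangement of ions with fixed mean positions, but not triangular order. Its available area per ion tends to $7b^2$, equivalent to a lattice constant of $12~\mu$m, compared with about $4~\mu$m in \cite{guo}. The buckling threshold suggests that a larger dc bias would support denser crystals, but we have not proved this.

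The model also omits laser cooling, electrode resistance, and fabrication errors. In a real device, patch potentials would have to be small at the midplane on the scale of $U_0$. The six phases and the two plates would need careful balancing, since an imbalance corrugates the pseudopotential or drives transverse micromotion. Although the voltages are fixed, the rf power grows with the plate area.

\section{Conclusion}
In a quadrupole trap, the micromotion energy per ion must grow in proportion to the ion number when a planar crystal is enlarged at fixed shape and spacing. We have shown that a traveling wave between two plates removes this growth, while retaining the face-on geometry and the micromotion-free transverse direction of the open-endcap trap. Among spatially periodic traps, this wave requires the smallest off-plane pseudopotential for a given stiffness and micromotion energy. For six-phase strip electrodes, we have proved that a planar crystal with no unstable Floquet mode exists for every $N$.

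In this design, more ions require a larger biased area but no change in voltage or frequency. Natural next steps are to extend the proof toward the buckling density, to quantify the tolerance to electrode errors, and to measure heating rates near transparent electrodes.

\appendix
\section{Floquet Stability of Ion Motion}
The Floquet modes of a given crystal can be computed as in \cite{landa}. Here we need a stability criterion that is independent of the number of ions. We obtain it by reducing to a scalar function, following an idea from the theory of quadratic eigenvalue problems \cite{duffin}.

Let $K(\tau)$ be real, symmetric, continuous and $2\pi$-periodic, with $\|K\|\le1/40$. We show that if $F_K\ge0$, all Floquet multipliers of $\ddot Z+KZ=0$ have modulus one. If $F_K$ is positive definite, we show that all solutions are bounded.

Write a multiplier as $e^{2\pi i\beta_0}$ with $|\mathrm{Re}\,\beta_0|\le1/2$. There is then a periodic $f\ne0$ with $T(\beta_0)f=0$, where
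\begin{equation}
T(\beta)=K+\left(\frac d{d\tau}+i\beta\right)^2 .
\end{equation}
Since $|n+\beta_0|\ge|\beta_0|$ for all integers $n$, Parseval's identity gives $|\beta_0|^2\le1/40$. In particular $|\beta_0|<1/4$.

Split periodic functions into their constant ($0$) and zero-mean ($\perp$) parts. For $|\beta|\le1/4$, the block $T_{\perp\perp}$ has an inverse of norm at most $(9/16-1/40)^{-1}<2$. Eliminating the zero-mean part leaves the matrix
\begin{equation}
M(\beta)=\langle K\rangle-\beta^2-K_{0\perp}T_{\perp\perp}(\beta)^{-1}K_{\perp0}.
\end{equation}
It is analytic in $\beta$ and Hermitian for real $\beta$, and $M(0)$ is the matrix of $F_K$. Furthermore,
\begin{equation}
\label{eq:rouche}
\|M(\beta)+\beta^2\|\le\frac1{40}+\frac2{40^2}<\frac1{16}.
\end{equation}

The mean $\xi=\langle f\rangle$ is nonzero, because $T_{\perp\perp}$ is invertible, and it satisfies $M(\beta_0)\xi=0$. Normalize $|\xi|=1$ and set $\varphi(\beta)=\xi^\dagger M(\beta)\xi$. By Eq.~\ref{eq:rouche} and Rouch\'e's theorem, $\varphi$ has exactly two zeros in $|\beta|<1/4$, counted with multiplicity. One of them is $\beta_0$.

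On the real axis $\varphi$ is real, with $\varphi(\pm1/4)<0\le\varphi(0)$. If $\varphi(0)>0$, the two zeros are real and simple, one on each side of the origin. If $\varphi(0)=0$, the remaining zero is real, since nonreal zeros occur in conjugate pairs. In both cases $\beta_0$ is real, which proves the first statement.

Now let $F_K$ be positive definite, so that $\varphi'(\beta_0)\ne0$ for every such $f$. An unbounded solution would require a Jordan block of the monodromy matrix, and hence a solution $e^{i\beta_0\tau}(i\tau f+f_1)$ with $f_1$ periodic. This gives $T(\beta_0)f_1+T'(\beta_0)f=0$. Since $T(\beta_0)$ is self-adjoint and annihilates $f$, it follows that $\langle f^\dagger T'(\beta_0)f\rangle=0$.

For real $\beta$, however, $\varphi(\beta)=\langle f_\beta^\dagger T(\beta)f_\beta\rangle$, where $f_\beta=\xi-T_{\perp\perp}^{-1}K_{\perp0}\xi$ and $f_{\beta_0}=f$. Differentiating gives $\varphi'(\beta_0)=\langle f^\dagger T'(\beta_0)f\rangle=0$, a contradiction. All solutions are therefore bounded.

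\end{document}
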